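# A Dimension Law for Fading MIMO Broadcast Channels with Imperfect Transmitter Side-Information

Claude

*Autonomous unpublished manuscript*

**Abstract**

A fading broadcast channel with $M$ transmit antennas and two single-antenna receivers is studied when the transmitter's uncertainty about the fading is singular, as it is under every band-limited Doppler spectrum. The degrees of freedom are bounded in terms of the dimension $s\in[0,1]$ of this uncertainty. For $M=2$ they total at most $4/(3+s)$. This joins the bound $4/3$ of Lapidoth, Shamai and Wigger to the collapse they conjectured, and it cannot be improved for any $s$. For stationary Gaussian fading whose spectrum occupies a fraction $\beta$ of the band, collapse is guaranteed if and only if $\beta\ge 1-1/M$. When one receiver's fading is band-limited and unknown, and the other's is regular and known, the degrees of freedom total exactly $\max\{1,\,2-1/M-\beta\}$. The same law is proved for memoryless fading of fractional dimension. All converses hold for arbitrary codes.

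## 1 Introduction

How much channel uncertainty does it take to destroy the multiplexing gain of a multi-antenna broadcast channel? Lapidoth, Shamai and Wigger [1] considered two transmit antennas and estimation errors of finite differential entropy rate. They bounded the degrees of freedom (DoF) by $4/3$ and conjectured a collapse to $1$. Davoodi and Jafar [2] proved the collapse under a bounded-density hypothesis.

Both hypotheses fail for the standard physical model of fading. Terminals move at finite speeds, so Doppler spectra such as that of Clarke and Jakes are band-limited. The entropy rate is then $-\infty$, however poor the transmitter's estimate. The failure matters, because $4/3$ is achievable for staggered block fading [6] and for fading with finitely many states [4], [5].

Here we treat the range between these singular examples and the regular case. If the uncertainty about receiver $Y$ has dimension $s$, then

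$$d_Y+c_M(s)\,d_Z\le 1,\qquad c_M(s)\triangleq\frac{1+(M-1)s}{M},\tag{1}$$

whatever the transmitter knows about receiver $Z$. For Gaussian errors whose spectrum has support of measure $\beta$, the dimension is $\min\{1,M\beta/(M-1)\}$. Thus, with two antennas, a Doppler spectrum that fills half the band is as harmful as one that fills all of it. For memoryless fading and $M=2$, the dimension is the Frostman exponent of the law of the fading direction. In both cases the coefficient in (1) is the best possible.

The main converse uses $M$ copies of receiver $Y$ whose fading directions coincide on a fraction $s$ of the time instants. On those instants the copies duplicate one another, and on the rest they jointly resolve the input. The memoryless converse rests instead on the Furstenberg set theorem of Ren and Wang [10].

## 2 Previous Results

The converse of [1] observes the input along two directions. For $M=2$ it gives (1) with $s=0$. The aligned-image argument of [2] gives the case $s=1$, with a double-logarithmic remainder, provided that the joint density of $n$ fading samples grows at most exponentially in $n$. Our Lemma 1 is that argument combined with a change of measure.

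For compound channels with finitely many states, Weingarten, Shamai and Kramer [3] gave the bound $2-1/M$ when one receiver's channel is known, and $2M/(M+1)$ when neither is. Gou, Jafar and Wang [4] and Maddah-Ali [5] achieved these values. They are the values of our bounds at $s=0$.

Jafar [6] introduced blind interference alignment. It achieves $3/2$ and $4/3$ in the same two settings, with $M=2$, when the fading is constant over suitably staggered blocks. He left open whether the gain survives continuously varying fading, and what happens under general temporal correlation. The schemes in Theorem 4(a) and (c) extend his, with band-limited or polynomial signals in place of repetition.

Band-limited fading was studied in [7] with feedback whose quality improves with the signal-to-noise ratio (SNR). The measure of the spectral support also determines the noncoherent single-user pre-log [8]. Fractal dimension has appeared in DoF theory as a property of the inputs [9]. We know of no earlier converse for general codes that interpolates between [1] and [2] in terms of the Doppler bandwidth or the dimension of the fading law.

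## 3 Channel Model and Main Results

As in [1], all signals are real. When $\mathbf x_k\in\mathbb R^M$, $M\ge2$, is sent at time $k$, the receivers observe

$$Y_k=\mathbf A_k^{\mathsf T}\mathbf x_k+N_k^{(y)},\qquad Z_k=\mathbf H_k^{\mathsf T}\mathbf x_k+N_k^{(z)},$$

with IID $\mathcal N(0,1)$ noise. The fading vectors are almost surely nonzero and have uniformly bounded second moments.

The transmitter has side-information $T$, which in [1] is the sequence of fading estimates. Both receivers know $\Omega=(T,\mathbf A_1^n,\mathbf H_1^n)$, whose law does not depend on the SNR. The uniform messages $W_Y,W_Z$, the noise and $\Omega$ are independent. The input is a function of $(W_Y,W_Z,T)$ of average power at most $\mathcal E$.

The DoF region $\mathcal D$ consists of all limits of $(R_Y,R_Z)/(\frac12\log\mathcal E)$ over achievable rate pairs, along sequences $\mathcal E\to\infty$. We write $d_\Sigma$ for the largest value of $d_Y+d_Z$ on $\mathcal D$. The limiting ratio studied in [1] is $d_\Sigma/2$.

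Let $\Theta_k$ be the line spanned by $\mathbf A_k$, and let $\mu$ be the rotation-invariant law on lines. For $S\subseteq\{1,\dots,n\}$ and $k\notin S$, define the conditional divergences

$$\Delta(S)=D\big(P_{\Theta_S|T}\,\big\|\,\mu^S\,\big|\,P_T\big),\qquad \Delta(k|S)=D\big(P_{\Theta_k|\Theta_S,T}\,\big\|\,\mu\,\big|\,P_{\Theta_S,T}\big),$$

and put $\Delta^*(S)=\Delta(S)+\sum_{k\notin S}\Delta(k|S)$.

**Definition.** The fading $\{\mathbf A_k\}$ is *$s$-uncertain* if for all large $n$ there is a random set $S\subseteq\{1,\dots,n\}$, independent of everything else, such that $\Pr[k\in S]\ge s$ for every $k$ and $\mathsf E[\Delta^*(S)]=O(n)$.

In words, a fraction $s$ of the directions can be revealed without determining any other direction. The entropy-rate hypothesis of [1] implies $1$-uncertainty. Indeed, data processing against IID Gaussian vectors gives $\Delta(\{1,\dots,n\})\le -h(\mathbf A_1^n|T)+O(n)$.

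**Theorem 1.** *If $\{\mathbf A_k\}$ is $s$-uncertain, then all achievable rate pairs satisfy*

$$R_Y+c_M(s)R_Z\le\tfrac12\log\mathcal E+O(\log\log\mathcal E).$$

*If $\{\mathbf H_k\}$ is also $s$-uncertain, then $d_\Sigma\le 2/(1+c_M(s))$, which is $4/(3+s)$ for $M=2$.*

For a stationary process, let $f$ be the density of the absolutely continuous part of its spectrum on $\mathbb R/\mathbb Z$. Its *bandwidth* is the measure of the set of frequencies near which $f$ is essentially bounded away from zero. For piecewise continuous $f$ this is the measure of $\{f>0\}$.

**Theorem 2.** *Let $\mathbf A_k=\hat{\mathbf A}_k+\tilde{\mathbf A}_k$, where $\hat{\mathbf A}_k$ is a function of $T$. Let the components of $\{\tilde{\mathbf A}_k\}$ be independent copies of a centered stationary Gaussian process of bandwidth $\beta>0$, independent of $T$. Then on $\mathcal D$*

$$d_Y+\min\{1,\ 1/M+\beta\}\,d_Z\le1 .$$

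*This remains true if the transmitter is given $O(n)$ further bits about the fading.*

**Theorem 3.** *Let $M=2$ and $0<s\le1$. Suppose that for some $C_0$ and all $k$, the law of $\Theta_k$ given $(T,\Theta_1^{k-1})$ assigns probability at most $C_0r^s$ to every arc of length $r$. Then $d_Y+\frac{1+s}{2}d_Z\le1$ on $\mathcal D$.*

The next theorem shows that these bounds are sharp. Call a fading process *Gaussian* if its components are independent copies of a centered stationary Gaussian process with a spectral density. Call it *regular* if the logarithm of that density is integrable.

**Theorem 4.**

*(a) Let $\{\mathbf A_k\}$ be Gaussian, with a spectral density that is positive and continuous on $(-\beta/2,\beta/2)$ and zero elsewhere, where $0<\beta<1$. Let $\{\mathbf H_k\}$ be Gaussian, regular and independent of $\{\mathbf A_k\}$, and let $T=\mathbf H_1^n$. Then*

$$\mathcal D=\big\{d_Y,d_Z\ge0:\ d_Z\le1,\ \ d_Y+\min\{1,1/M+\beta\}\,d_Z\le1\big\}.$$

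*In particular, $d_\Sigma=\max\{1,\,2-1/M-\beta\}$.*

*(b) For $0<\beta<1-1/M$ there are Gaussian fadings of bandwidth $\beta$ for which $d_\Sigma\ge1+\frac12(1-1/M-\beta)$ with no side-information.*

*(c) For $0<s<1$ and $\epsilon>0$ there are $s$-uncertain fadings for which $d_\Sigma\ge 2/(1+c_M(s))-\epsilon$ with no side-information.*

*(d) For $0<s<s'<1$ there are an IID fading $\{\mathbf A_k\}$ satisfying the hypothesis of Theorem 3 and a constant $\mathbf H$ for which $(\frac{1-s'}2,1)\in\mathcal D$.*

Part (a) covers the Clarke–Jakes spectrum. Part (b) and Theorem 2 show that $1-1/M$ is the exact threshold for guaranteed collapse when neither channel is known.

Below the threshold, we do not determine $d_\Sigma$ for a given pair of spectra when neither channel is known. The case of two slow Clarke–Jakes receivers of different speeds, for example, remains open.

## 4 Lemmas

In this section there is no side-information. The sequence $\mathbf X_1^n$ takes finitely many values in $(\mathbb Z^M)^n$ and is independent of $\Theta_1^n$. Let $\mathbf u(\theta)$ be a measurably chosen unit vector on the line $\theta$, let $\mathbf v_k$ be deterministic unit vectors, and put

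$$\bar Y_k=\lfloor\mathbf u(\Theta_k)^{\mathsf T}\mathbf X_k\rfloor,\qquad \bar Z_k=\lfloor\mathbf v_k^{\mathsf T}\mathbf X_k\rfloor .\tag{2}$$

The letter $C$ denotes large constants that depend only on $M$. For $0<\epsilon\le1$, let

$$\Gamma=\sum_{k=1}^n\Big(\log\frac C\epsilon+\epsilon\,\mathsf E\log(2+\|\mathbf X_k\|)\Big).$$

We use the variational inequality

$$\mathsf E_P[g]\le D(P\|P')+\log\mathsf E_{P'}[e^g].\tag{3}$$

**Lemma 1.** *For every $S$, $\ H(\bar Z_S)\le H(\bar Y_S|\Theta_S)+\Delta(S)+\Gamma$.*

*Proof.* For each value $z$ of $\bar Z_S$, draw $\mathbf x(z)$ independently from the law of $\mathbf X_S$ given $\bar Z_S=z$. We can realize $\mathbf X_S$ as $\mathbf x(\bar Z_S)$, with $\mathbf x(\cdot)$ independent of $(\bar Z_S,\Theta_S)$. Conditioning on $\mathbf x(\cdot)$ preserves $H(\bar Z_S)$ and cannot increase $H(\bar Y_S|\Theta_S)$. So we may assume that $\mathbf x(\cdot)$ is deterministic.

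Let $g(z)=\prod_{k\in S}(1+|z_k|)^{-\epsilon}$. Let $G(z,\theta)$ be the sum of $g(z')$ over those $z'$ that produce the same $\bar Y_S$ as $z$ when $\Theta_S=\theta$. On this set $g/G$ is a probability mass function, so

$$H(\bar Z_S|\bar Y_S,\Theta_S)\le\mathsf E\log G(\bar Z_S,\Theta_S)-\mathsf E\log g(\bar Z_S).$$

Under $\mu$, the points $\mathbf x_k(z)$ and $\mathbf x_k(z')$ produce the same $\bar Y_k$ with probability at most

$$\frac{C}{1+\|\mathbf x_k(z)-\mathbf x_k(z')\|}\le\frac{2C}{1+|z_k-z_k'|}.$$

Since $a^\epsilon b\le a^{1+\epsilon}+b^{1+\epsilon}$ for $a,b\ge0$, it follows that

$$\mathsf E_{\mu^S}G(z,\Theta_S)\le\prod_{k\in S}\sum_{j\in\mathbb Z}\frac{C}{(1+|j|)^{\epsilon}(1+|z_k-j|)}\le(C/\epsilon)^{|S|}.$$

Applying (3) to $\log G(z,\cdot)$ gives $H(\bar Z_S|\bar Y_S,\Theta_S)\le\Delta(S)+\Gamma$. The lemma follows because $\bar Z_S$ is independent of $\Theta_S$. □

The next lemma is the main step. Its use of conditionally independent copies is a familiar device from the study of entropy inequalities [11].

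**Lemma 2.** *For every $S$,*

$$M\,H(\bar Y_1^n|\Theta_1^n)\ge H(\bar Z_1^n)+(M-1)H(\bar Z_S)-C\big(\Delta^*(S)+\Gamma\big).$$

*Proof.* Let $\boldsymbol\Theta=(\Theta^{(1)},\dots,\Theta^{(M)})$ consist of copies of $\Theta_1^n$ that agree on $S$ and are conditionally independent given their common values there. Take $\boldsymbol\Theta$ independent of $\mathbf X_1^n$. Let $\bar Y^{(i)}$ be the corresponding outputs and put $J=H(\bar Y^{(1)},\dots,\bar Y^{(M)}|\boldsymbol\Theta)$. The outputs agree on $S$, so

$$\begin{aligned}J&\le H(\bar Y_S|\Theta_S)+M\,H(\bar Y_{S^c}|\bar Y_S,\Theta_1^n)\\&=M\,H(\bar Y_1^n|\Theta_1^n)-(M-1)H(\bar Y_S|\Theta_S).\end{aligned}\tag{4}$$

On the other hand,

$$J\ge H(\bar Y_S,\mathbf X_{S^c}|\Theta_S)-\sum_{k\notin S}H\big(\mathbf X_k\big|\bar Y_k^{(1)},\dots,\bar Y^{(M)}_k,\boldsymbol\Theta\big).\tag{5}$$

Fix $k\notin S$, and let $U$ be the matrix with rows $\mathbf u(\Theta^{(i)}_k)$. Its smallest singular value is at least $|\det U|/C$. Hence at most $(C/|\det U|)^M$ lattice points are consistent with the $M$ outputs at time $k$.

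For $i\ge2$, let $\mathbf n_i$ be a unit vector orthogonal to the first $i-1$ rows, chosen as a function of them. Then

$$|\det U|\ge\prod_{i\ge2}|\mathbf n_i^{\mathsf T}\mathbf u(\Theta_k^{(i)})|.$$

Given $\Theta_S$, the vector $\mathbf n_i$ is independent of $\Theta_k^{(i)}$. Also, $\mathsf E_\mu|\mathbf n^{\mathsf T}\mathbf u|^{-1/2}\le C$ for every unit vector $\mathbf n$. So (3) gives

$$-\mathsf E\log|\mathbf n_i^{\mathsf T}\mathbf u(\Theta_k^{(i)})|\le2\Delta(k|S)+C.$$

The $k$th term of the sum in (5) is therefore at most $C(\Delta(k|S)+1)$.

Lemma 1, applied conditionally on $\mathbf X_{S^c}$, gives

$$H(\bar Y_S,\mathbf X_{S^c}|\Theta_S)\ge H(\bar Z_S,\mathbf X_{S^c})-\Delta(S)-\Gamma\ge H(\bar Z_1^n)-\Delta(S)-\Gamma .$$

Combine this with (4) and (5), and apply Lemma 1 once more to $H(\bar Y_S|\Theta_S)$. □

We next show that Gaussian directions can have a joint density on more time instants than the fading coefficients themselves.

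**Lemma 3.** *Let the finite set $Q$ be partitioned into $Q_1,\dots,Q_M$, some possibly empty. Let the components of $(\mathbf A_k)_{k\in Q}$ be independent Gaussian sequences with arbitrary means and common covariance $K$. Suppose that for all $m$ and all $k\in Q$, the restriction of $K$ to $(Q\setminus Q_m)\cup\{k\}$ has eigenvalues at least $\lambda>0$. Then*

$$\Delta(Q)\le\sum_{k\in Q}\Big(C+\frac M2\log\frac{\mathsf E\|\mathbf A_k\|^2}{\lambda}\Big).$$

*Proof.* For $k\in Q_m$, let $b_k$ be the $m$th coordinate of $\mathbf A_k$, and let $\xi_k\in\mathbb R^{M-1}$ contain the others. The vector $\xi=(\xi_k)$ consists of component $m$ on $Q\setminus Q_m$, for every $m$. Hence

$$h(\xi)\ge\tfrac12(M-1)|Q|\log(2\pi e\lambda).$$

By linear regression, $b=b_0+L\xi+\gamma$, where $b_0$ and $L$ are deterministic and $\gamma$ is centered Gaussian and independent of $\xi$. The hypothesis gives $\operatorname{Var}\gamma_k\ge\lambda$.

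The ratio $\rho_k=\xi_k/b_k$ is a chart for $\Theta_k$. In this chart $\mu$ has density

$$\kappa_M(1+\|\rho_k\|^2)^{-M/2}=\kappa_M\big(|b_k|/\|\mathbf A_k\|\big)^M$$

for a constant $\kappa_M$. Let $R$ and $\Xi$ be the block-diagonal matrices whose blocks are the columns $\rho_k$ and $\xi_k$. For fixed $\gamma$, the map $\xi\mapsto\rho$ has Jacobian determinant

$$\frac{\det(I-RL)}{\prod_kb_k^{M-1}}=\frac{p}{\prod_kb_k^{M}},\qquad p\triangleq\det(\operatorname{diag}(b)-L\Xi),$$

where we used $\det(I-RL)=\det(I-LR)$. The map is injective where $p\ne0$, because $\xi$ solves the linear system $(I-RL)\xi=R(b_0+\gamma)$.

We claim that

$$\mathsf E\log|p|\ge\sum_k\mathsf E\log(|\gamma_k|/2)\ge|Q|\big(\tfrac12\log\lambda-C\big).\tag{6}$$

Write $p=\det(\operatorname{diag}(\gamma)+B)$, where $B$ depends only on $\xi$. Realize $\gamma$ as $\gamma'\cos\phi+\gamma''\sin\phi$, with $\gamma',\gamma''$ independent copies of $\gamma$ and $\phi$ uniform. Then $e^{i|Q|\phi}p$ is a polynomial in $e^{i\phi}$ with leading coefficient $\prod_k(\gamma_k'-i\gamma_k'')/2$. By Jensen's formula, the average of $\log|p|$ over $\phi$ is at least the logarithm of the modulus of this coefficient. This proves (6), and shows that $p\neq0$ almost surely.

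Conditioning on $\gamma$ cannot decrease the divergence. In the change of variables the factors $b_k$ cancel, leaving

$$\Delta(Q)\le-h(\xi)-\mathsf E\log|p|+M\sum_k\mathsf E\log\|\mathbf A_k\|-|Q|\log\kappa_M .$$

The lemma follows from (6) and Jensen's inequality. □

**Lemma 4.** *Let a stationary process have $f$ bounded away from zero on a union $E$ of $j_0$ disjoint intervals of total length $\beta'$. Let $N$ be prime and $q=\lfloor\beta'N\rfloor-j_0$. There is $\lambda>0$ such that the covariance matrix of the process, on any finite set meeting at most $q$ residue classes modulo $N$, has eigenvalues at least $\lambda$.*

*Proof.* Let $x$ be supported on such a set. Let $\hat x$ be its Fourier transform and $\hat x_g$ the contribution of residue class $g$. Then

$$\hat x(\omega+j/N)=\sum_ge^{-2\pi igj/N}\hat x_g(\omega).$$

For each $\omega$, at least $q$ of the points $\omega+j/N$ lie in $E$. By Chebotarëv's theorem, every square submatrix of a Fourier matrix of prime order is invertible [12]. So the sum of $|\hat x|^2$ over these points is at least $\sigma\sum_g|\hat x_g(\omega)|^2$, where $\sigma>0$ depends only on $N$. Integrating over $[0,1/N)$ gives $\int_E|\hat x|^2\ge\sigma\|x\|^2/N$. Finally, $x^{\mathsf T}Kx\ge\int_Ef|\hat x|^2$. □

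For Theorem 3 we need a result from geometric measure theory. A family $\mathcal P$ of dyadic $\delta$-squares is a *$(\delta,t,K)$-set* if every ball of radius $r\in[\delta,1]$ meets at most $Kr^t|\mathcal P|$ of them. A *dyadic $\delta$-tube* is the union of the lines $y=ax+b$ with $(a,b)$ in a dyadic $\delta$-square of $[-1,1]\times\mathbb R$. Families of tubes are identified with their parameter squares.

> **Ren–Wang theorem** [10, Theorem 4.1]. For $s\in(0,1]$, $t\in(0,2]$ and $\epsilon>0$ there is $\eta>0$ such that the following holds for all small $\delta$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set in the unit square. Suppose each of its squares meets all the tubes of some $(\delta,s,\delta^{-\eta})$-set of $N$ tubes. Then the total number of distinct tubes is at least a constant multiple of $\delta^{-\min\{t,(s+t)/2,1\}+\epsilon}N$.

We convert this into an entropy inequality, using uniform subsets as in [13] and local entropies as in [14].

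**Lemma 5.** *Let $M=2$, $n=1$ and $c=(1+s)/2$. Let the law $\nu$ of $\Theta$ give every arc of length $r$ probability at most $C_0r^s$. For each $\epsilon>0$ there is $C_\epsilon$, depending only on $(\epsilon,s,C_0)$, such that*

$$H(\bar Y|\Theta)\ge c\,H(\bar Z)-\epsilon\,\mathsf E\log(2+\|\mathbf X\|)-C_\epsilon .$$

*Proof.* We use binary logarithms and take $1/\epsilon$ to be a large integer. It suffices to obtain $O(\epsilon)$ in place of $\epsilon$.

*Step 1: a single block of scales.* Fix $t\in\{\epsilon,2\epsilon,\dots,1\}$ and put $\kappa=\min\{t,(s+t)/2\}$, so that $\kappa\ge ct$. Let $\mathcal P$ be a $(\delta,t,\delta^{-\eta})$-set, with $\eta$ and $\delta$ small. Let $\mathbf X'$ be the center of a random square of $\mathcal P$, where the probabilities of the squares are within a factor $2$ of each other. We claim that

$$H\big(\lfloor\mathbf u(\Theta)^{\mathsf T}\mathbf X'/\delta\rfloor\,\big|\,\Theta\big)\ge(ct-4\epsilon)\log(1/\delta).\tag{7}$$

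Call $\theta$ *bad* if the centers of some $\mathcal P_\theta\subseteq\mathcal P$ with $|\mathcal P_\theta|\ge\epsilon|\mathcal P|$ produce at most $\delta^{-\kappa+\epsilon}$ values of $\lfloor\mathbf u(\theta)^{\mathsf T}\mathbf x/\delta\rfloor$.

Suppose the bad directions have $\nu$-measure exceeding $\epsilon$. After possibly exchanging the axes, half of this mass has $\theta^\perp$ of slope in $[-1,1]$. These slopes have $s$-dimensional Hausdorff content bounded below. By the discrete Frostman lemma [15, Proposition A.1], they contain a $\delta$-separated $(\delta,s,C')$-set $\mathcal B$, with $C'$ depending only on $(\epsilon,s,C_0)$.

For each $\theta\in\mathcal B$, the centers of $\mathcal P_\theta$ lie in $O(\delta^{-\kappa+\epsilon})$ tubes of the corresponding slope. This gives $O(\delta^{-\kappa+\epsilon}|\mathcal B|)$ tubes in all. By double counting, at least $\epsilon|\mathcal P|/2$ squares belong to at least $\epsilon|\mathcal B|/2$ of the sets $\mathcal P_\theta$. Applied to these squares with parameter $\epsilon/2$, the Ren–Wang theorem gives at least a constant multiple of $\delta^{-\kappa+\epsilon/2}|\mathcal B|$ tubes. For small $\delta$ this is a contradiction.

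If $\theta$ is not bad, the values of probability exceeding $\delta^{\kappa-\epsilon}$ come from fewer than $\epsilon|\mathcal P|$ squares. Their total probability is then at most $2\epsilon$, so the entropy is at least $(1-2\epsilon)(\kappa-\epsilon)\log(1/\delta)$. Averaging over $\theta$ proves (7).

Fix one $\eta$ that serves all these $t$, and an integer $J\ge2/(\eta\epsilon^2)$.

*Step 2: regularization.* As in Lemma 1, we may assume that $\mathbf X$ is a function of $\bar Z$. Then $H(\bar Z)=H(\mathbf X)$, and a square of side $r\ge1$ contains at most $Cr$ points of the support.

Conditioning on a function $I$ of $\mathbf X$ lowers $H(\mathbf X)$ by at most $H(I)$ and does not raise $H(\bar Y|\Theta)$. We condition three times.

First, condition on the least $\ell\ge1$ such that $\mathbf X\in[-2^{m-1},2^{m-1})^2$, where $m=J\ell$. A positive integer variable has entropy at most the logarithm of $e$ times its mean, so the cost is at most $\epsilon\mathsf E\log(2+\|\mathbf X\|)+C_\epsilon$. Since $m\le\log(2+\|\mathbf X\|)+J+1$, it remains to show that

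$$H(\bar Y|\Theta)\ge cH(\mathbf X)-O(\epsilon)m-C_\epsilon .\tag{8}$$

We may assume that $\ell$ is large, because $H(\mathbf X)\le2m$.

Second, condition on the integer part of $-\log P_{\mathbf X}(\mathbf X)$, at cost $O(\log m)$. The probabilities of the support points are now within a factor $2$ of each other.

Third, divide the box into *level-$j$ squares* of side $2^{m-j\ell}$, for $0\le j\le J$. Call a set *uniform* if, for each $j<J$, all its occupied level-$j$ squares contain equally many occupied level-$(j+1)$ squares. Dyadic pigeonholing from the finest level upward finds in any set a uniform subset of relative size at least $(C\ell)^{-J}$. Removing such subsets repeatedly partitions the support into $O(m)(C\ell)^J$ uniform sets. Condition on the one containing $\mathbf X$, again at cost $O(\log m)$ since $J$ is fixed.

*Step 3: decomposition of the scales.* Let $2^{\varphi(j)}$ be the number of occupied level-$j$ squares. Then $H(\mathbf X)\le\varphi(J)$ and $\varphi(J)-\varphi(j)\le(J-j)\ell+C$.

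For $0\le i\le1/\epsilon+1$, put $t_i=i\epsilon$ and let $j_i$ be the largest minimizer of $\varphi(j)-t_i\ell j$. The $j_i$ are nondecreasing, $\varphi(j_0)=0$, and the last $j_i$ equals $J$ when $\ell$ is large. For $i\le 1/\epsilon$, put $m_i=\ell(j_{i+1}-j_i)$. Minimality of $j_{i+1}$ gives $\varphi(j_{i+1})-\varphi(j_i)\le(t_i+\epsilon)m_i$, whence

$$H(\mathbf X)\le\sum_it_im_i+\epsilon m .$$

Minimality of $j_i$ gives $\varphi(j)-\varphi(j_i)\ge t_i\ell(j-j_i)$ for $j\ge j_i$. So inside any occupied level-$j_i$ square, the occupied level-$j_{i+1}$ squares form, after rescaling, a $(2^{-m_i},t_i,C2^\ell)$-set. If $m_i\ge\epsilon^2m$, then $C2^\ell\le2^{\eta m_i}$ and (7) applies; it is trivial for $i=0$. The other indices contribute at most $2\epsilon m$ to $\sum_it_im_i$.

Let $\mathbf X^{[j]}$ be the level-$j$ square of $\mathbf X$, and put $Y^{[j]}=\lfloor\mathbf u(\Theta)^{\mathsf T}\mathbf X/2^{m-j\ell}\rfloor$. Given $(\mathbf X^{[j]},\Theta)$, the variable $Y^{[j]}$ takes at most three values. Therefore

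$$\begin{aligned}H(\bar Y|\Theta)&\ge\sum_iH\big(Y^{[j_{i+1}]}\big|Y^{[j_i]},\Theta\big)\\&\ge\sum_i\Big(H\big(Y^{[j_{i+1}]}\big|\mathbf X^{[j_i]},\Theta\big)-C\Big)\\&\ge cH(\mathbf X)-7\epsilon m-C_\epsilon .\end{aligned}$$

In the last step, translating a square and replacing points by centers changes each entropy by $O(1)$. This proves (8). □

The last lemma concerns band-limited inputs. Let $n=Mb$ with $b$ odd. Let the columns of the $n\times b$ matrix $F$ be an orthonormal basis of the real trigonometric polynomials on $\mathbb Z_n$ of degree at most $(b-1)/2$. The *low-pass input* sends $\sqrt{\mathcal E}Fg_m$ on antenna $m$, where the $g_m$ are independent standard Gaussian vectors. Through a fading $\{\mathbf B_k\}$ it produces the covariance $\mathcal E\Sigma_{\mathbf B}$, where

$$\Sigma_{\mathbf B}=\sum_{m=1}^MD_mFF^{\mathsf T}D_m,\qquad D_m=\operatorname{diag}(B_{m,1},\dots,B_{m,n}).$$

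**Lemma 6.** *Let $\{\mathbf B_k\}$ be Gaussian, let $\mathcal E$ be large, and let $n\ge\mathcal E\log^2\mathcal E$.*

*(i) If the spectrum lies in $[-\beta/2,\beta/2]$, then $\frac1n\mathsf E\log\det(I+\mathcal E\Sigma_{\mathbf B})\le(1/M+\beta)\log\mathcal E+O(1)$.*

*(ii) If the fading is regular, then $\frac1n\mathsf E\log\det(I+\mathcal E\Sigma_{\mathbf B})\ge\log\mathcal E-O(1)$.*

*Proof.* (i) By concavity we may replace $\Sigma_{\mathbf B}$ by its mean $M\,K\circ(FF^{\mathsf T})$, where $K$ is the covariance of one component and $\circ$ is the entrywise product. In the Fourier basis $\{e_j\}$, the $j$th diagonal entry of this matrix is

$$\frac Mn\sum_{|l|\le(b-1)/2}e_{j-l}^*Ke_{j-l}\le MK_{11}.$$

The number $e_j^*Ke_j$ is a Fejér mean of the spectrum at $j/n$. It is at most $K_{11}/(4n\eta^2)$ if $j/n$ is at distance at least $\eta$ from the band. Take $\eta=1/\log\mathcal E$. Then all but $n(1/M+\beta+2\eta)+1$ diagonal entries are $O(1/\mathcal E)$, and Hadamard's inequality gives the claim.

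(ii) We have $\det\Sigma_{\mathbf B}=p^2$, where $p=\det[D_1F,\dots,D_MF]$ is linear in each $\mathbf B_k$. The rows of $F$ in any residue class modulo $M$ form $M^{-1/2}$ times an orthogonal matrix. So the monomial $\prod_kB_{m(k),k}$ with $m(k)\equiv k\pmod M$ has coefficient $\pm M^{-n/2}$ in $p$.

Write $p=\sum_mB_{m,n}p_m$. Given $\mathbf B_1^{n-1}$, this is Gaussian with variance at least $\sigma^2p_{m(n)}^2$, where $\sigma^2>0$ is the one-step prediction error. Hence $\mathsf E\log|p|\ge\mathsf E\log|p_{m(n)}|-O(1)$. Iterating down to the constant coefficient gives $\mathsf E\log|p|\ge-O(n)$. □

## 5 Proofs of the Theorems

### 5.1 Quantization

Consider a sequence of codes with vanishing error probability. Round the inputs down componentwise to $\mathbf X_k\in\mathbb Z^M$, and define $\bar Y_k,\bar Z_k$ by (2) with $\mathbf v_k=\mathbf H_k/\|\mathbf H_k\|$. Below, $n$ is large and the constants in $O(n)$ do not depend on $\mathcal E\ge e$.

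The output $Y_k$ differs from $\pm\|\mathbf A_k\|\bar Y_k+N_k^{(y)}$, with a sign determined by $\Omega$, by at most $C\|\mathbf A_k\|$. The Gaussian maximum-entropy bound therefore gives $I(W_Y,W_Z;Y_1^n|\bar Y_1^n,\Omega)=O(n)$, and likewise for $Z$. The power constraint gives $H(\bar Y_1^n)\le\frac n2\log\mathcal E+O(n)$. By Fano's inequality,

$$\begin{aligned}nR_Y&\le\tfrac n2\log\mathcal E-H(\bar Y_1^n|W_Y,\Omega)+O(n),\\ nR_Z&\le H(\bar Z_1^n|W_Y,\Omega)+O(n).\end{aligned}\tag{9}$$

Given $(W_Y,T)$, the input is a function of $W_Z$. It thus takes finitely many values and is independent of the fading. So the first entropy in (9) is the average of $H(\bar Y_1^n|\Theta_1^n)$ over $(W_Y,T)$, and the second is the average of $H(\bar Z_1^n)$ over $(W_Y,T,\mathbf H_1^n)$. We may therefore apply Section 4, with $\Theta_1^n$ drawn from its law given $T$, and then average. By Jensen's inequality,

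$$\frac1n\sum_k\mathsf E\log(2+\|\mathbf X_k\|)\le\tfrac12\log\mathcal E+O(1).\tag{10}$$

### 5.2 Proof of Theorem 1

The chain rule gives $H(\bar Z_S)\ge\sum_{k\in S}H(\bar Z_k|\bar Z_1^{k-1})$. Averaged over the random set $S$, this is at least $sH(\bar Z_1^n)$. Apply Lemma 2 with $\epsilon=1/\log\mathcal E$. By (10), the average of $\Gamma$ is $n\log\log\mathcal E+O(n)$. Hence

$$H(\bar Y_1^n|W_Y,\Omega)\ge c_M(s)H(\bar Z_1^n|W_Y,\Omega)-O(n\log\log\mathcal E)-O(n).$$

Substitution in (9) proves the first claim. Adding the bound with the receivers exchanged proves the second. □

### 5.3 Proof of Theorem 2

Fix $0<\beta'<\beta$. By compactness, $f$ is bounded away from zero on a finite union of disjoint intervals of total length $\beta'$. Take a large prime $N$, and take $q=\beta'N-O(1)$ and $\lambda$ from Lemma 4. Let $r$ be the largest integer with

$$r+1\le N,\qquad (r+1)\frac{M-1}{M}+2\le q .\tag{11}$$

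Let $Q$ be the part of $\{1,\dots,n\}$ lying in any $r+1$ residue classes. Divide these classes as evenly as possible among $Q_1,\dots,Q_M$. By (11), each set $(Q\setminus Q_m)\cup\{k\}$ meets at most $q$ classes. Lemma 3, applied conditionally on $T$, and Jensen's inequality give $\Delta(Q)=O(n)$. Further side-information increases $\Delta(Q)$ by at most its entropy, so $O(n)$ extra bits do not affect this.

Let $S$ be the union of $r$ classes chosen uniformly at random. For any other class $S'$, the chain rule and convexity of divergence give

$$\Delta(S)+\sum_{k\in S'}\Delta(k|S)\le\Delta(S\cup S')=O(n).$$

Summing over $S'$ shows that the fading is $r/N$-uncertain. As $N\to\infty$, we have $r/N\to\min\{1,M\beta'/(M-1)\}$, so $c_M(r/N)\to\min\{1,1/M+\beta'\}$. Apply Theorem 1, and let $N\to\infty$ and $\beta'\uparrow\beta$. □

### 5.4 Proof of Theorem 3

We use the telescoping argument of [1]. In the setting of Section 4, put $U_k=(\bar Y_1^{k-1},\Theta_1^{k-1},\bar Z_{k+1}^n)$. Summing the increments of $H(\bar Y_1^k,\bar Z_{k+1}^n|\Theta_1^k)$ gives

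$$H(\bar Y_1^n|\Theta_1^n)-H(\bar Z_1^n)=\sum_k\big(H(\bar Y_k|U_k,\Theta_k)-H(\bar Z_k|U_k)\big).$$

Given $U_k$, the input $\mathbf X_k$ is independent of $\Theta_k$, and $\Theta_k$ has its law given $\Theta_1^{k-1}$. By Lemma 5, the $k$th term is at least

$$-\tfrac{1-s}{2}H(\bar Z_k|\bar Z_{k+1}^n)-\epsilon\,\mathsf E\log(2+\|\mathbf X_k\|)-C_\epsilon .$$

Sum over $k$ and use (9) and (10). This gives

$$R_Y+\tfrac{1+s}2R_Z\le\tfrac{1+\epsilon}2\log\mathcal E+C_\epsilon+O(1).$$

Let $\mathcal E\to\infty$ and then $\epsilon\to0$. □

### 5.5 Proof of Theorem 4

Each scheme treats a frame of channel uses as one symbol. The fading is stationary and ergodic from frame to frame and is known to the receivers, so random coding achieves the mutual informations below. Constant factors in the power do not affect the DoF. In (a) and (b), put $c=\min\{1,1/M+\beta\}$.

**(a)** The converse is Theorem 2 together with $d_Z\le1$. The points $(1,0)$ and $(0,1)$ are achieved by serving one receiver, so by time sharing it suffices to achieve $(1-c,1)$.

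Send the message for $Z$ with the low-pass input. Add $\mathbf w_kU_k$, where $\mathbf w_k$ is a unit vector orthogonal to $\mathbf H_k$ and the IID $\mathcal N(0,\mathcal E)$ symbols $U_k$ carry the message for $Y$. Receiver $Z$ sees no interference, so $d_Z=1$ by Lemma 6(ii). Receiver $Y$ treats the low-pass input as Gaussian noise, and its rate is at least

$$\frac1{2n}\Big(\sum_k\mathsf E\log\big(\mathcal E(\mathbf A_k^{\mathsf T}\mathbf w_k)^2\big)-\mathsf E\log\det(I+\mathcal E\Sigma_{\mathbf A})\Big).\tag{12}$$

Each $\mathbf A_k^{\mathsf T}\mathbf w_k$ is Gaussian with the same positive variance. By Lemma 6(i), $d_Y\ge1-c$.

**(b)** Let $f$ equal $1/\beta$ on $[-\beta/2,\beta/2]$ and vanish elsewhere. Choose an odd integer $p>1/\beta$, and put $p'=p+2$. Form $\{\mathbf A_k\}$ by interleaving $p$ independent Gaussian fadings of spectral density $f$. Form $\{\mathbf H_k\}$ independently by interleaving $p'$ of them. The resulting spectral densities are $f(p\omega)$ and $f(p'\omega)$, both of bandwidth $\beta$.

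Along a residue class modulo $p$, the fading $\mathbf A$ has density $f$, whereas $\mathbf H$ has density

$$\frac1p\sum_{j=0}^{p-1}f\Big(\frac{p'(\omega+j)}p\Big)\ge\frac1{p\beta}.$$

The inequality holds because $p$ and $p'$ are coprime and $\beta>1/p$. So $\mathbf H$ is regular along these classes. The roles are reversed modulo $p'$.

Use two phases of equal length, a large odd multiple of $Mpp'$. In the first, send data for $Z$ with independent low-pass inputs on the classes modulo $p$. In the second, send data for $Y$ in the same way modulo $p'$. In both phases, superimpose on the first antenna a Gaussian codeword carrying one common message.

As in (12), receiver $Y$ can decode the common message from the first phase, and $Z$ from the second, if it carries $(1-c)/2$ DoF. Each receiver then removes it from the other phase and obtains $1/2$ DoF of private data by Lemma 6(ii). Assigning the common message to either receiver gives the total $1+(1-c)/2$.

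**(c)** Take positive integers $b,L$ and put $\ell=Mb$ and $a=\ell-(b+L-1)$, which we require to be positive. A frame consists of the $2a\ell-a^2$ cells $(i,j)\in\{1,\dots,\ell\}^2$ with $\min(i,j)\le a$.

On each row $i\le a$, each component of $\mathbf A$ is a polynomial in $j$ of degree less than $L$, with standard Gaussian coefficients. On the other cells $\mathbf A$ is standard Gaussian. Different components, rows, remaining cells and frames are independent. Define $\mathbf H$ independently, with rows and columns exchanged.

On each row $i\le a$, send $\ell$ symbols for $Z$ as the coefficients of $M$ polynomials in $j$ of degree less than $b$, one per antenna. Superimpose the symbols for $Y$ in the same way on the columns $j\le a$.

At $Y$, the interference on row $i\le a$ is a polynomial of degree less than $b+L-1=\ell-a$. It is observed without desired signal on the $\ell-a$ cells with $j>a$. So it can be interpolated and subtracted, with bounded noise enhancement.

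Each column $j\le a$ then gives $\ell$ equations in $\ell$ unknowns, with independent fading vectors. The determinant is a polynomial in these vectors, and one of its coefficients is a product of Vandermonde determinants. It is therefore almost surely nonzero. The same holds at $Z$, so

$$d_\Sigma\ge\frac{2a\ell}{2a\ell-a^2}=\frac{2}{1+1/M+(L-1)/\ell}.$$

The covariance of a component of $\mathbf A$ on any $L$ cells of a row is nonsingular. Let $r$ be given by (11) with $N=\ell$ and $q=L$. Let $S$ contain $r$ random cells of each row $i\le a$, and all cells with $i>a$. Lemma 3 shows that $\mathbf A$ is $r/\ell$-uncertain, and by symmetry so is $\mathbf H$.

Now let $b\to\infty$ with $L/\ell\to(M-1)s'/M$, where $s<s'<1$. Then $r/\ell\to s'$, and the lower bound tends to $2/(1+c_M(s'))$. Taking $s'$ close to $s$ proves the claim.

**(d)** We adapt the Diophantine examples of Kaufman and Mattila [16]. The proof of Jarník's theorem in [17, Section 10.3] provides integers $n_j\to\infty$ and a compact set $E\subseteq[0,1]$ of Hausdorff dimension at least $s'$ with the following property. For every $a\in E$ and every $j$, there is a fraction $p/q$ with $q\le2n_j$ and $|a-p/q|\le n_j^{-2/s'}$. By Frostman's lemma, $E$ carries a law that gives every interval of length $r$ probability $O(r^s)$.

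Let the $a_k$ be IID with this law, and put $\mathbf A_k=(1,a_k)^{\mathsf T}$ and $\mathbf H=(1,\sqrt2)^{\mathsf T}$. Let $N=\lceil n_j^{1/s'}\rceil$ and send

$$\mathbf x=N(V_1,V_2)^{\mathsf T}+(-\sqrt2,1)^{\mathsf T}U,$$

with $V_1,V_2$ independent and uniform on $\{0,\dots,N-1\}$, and $U\sim\mathcal N(0,N^4)$. Thus $\frac12\log\mathcal E=2\log N+O(1)$.

Receiver $Z$ sees the $N^2$ points $N(V_1+\sqrt2V_2)$, which are at least $1/3$ apart. Hence $I(V_1,V_2;Z)\ge2\log N-O(1)$.

At $Y$, the interference $N(V_1+aV_2)$ is within $O(1)$ of $N(qV_1+pV_2)/q$, which takes $O(Nn_j)$ values. So $h(Y|U,\mathbf A)\le(1+s')\log N+O(1)$. Since $|a-\sqrt2|$ is bounded away from zero, $h(Y|\mathbf A)\ge2\log N-O(1)$. Therefore $I(U;Y|\mathbf A)\ge(1-s')\log N-O(1)$. Letting $j\to\infty$ gives the point $(\frac{1-s'}2,1)$. □
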